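# Lagrangian Zigzag Concordance in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finitely many formally isotopic Legendrians in a contact manifold of dimension at least five are all Lagrangian concordant to a single Legendrian. The concordances are decomposable and lie in the symplectization of the given manifold, which answers a question of Lazarev. It follows that each formal class is a directed set with a least element, that these classes are exactly the Lagrangian zigzag concordance classes, and that every zigzag can be replaced by one cospan. We give applications to fillings and to the geography of linearized contact homology.

## 1. Introduction

### 1.1. Context and aims

Exact Lagrangian concordance is a directed relation on Legendrian submanifolds. The positive end inherits the fillings and augmentations of the negative end, and the relation is not symmetric [Cha15]. Sabloff, Vela-Vick, Wong, and Wu [SVWW23] studied the equivalence relation that it generates on knots in $\mathbb R^3$, which they named **Lagrangian zigzag concordance**. A zigzag is a chain of cospans
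$$\Lambda\longrightarrow\Lambda_+\longleftarrow\Lambda'.$$
They asked how much symplectic information this relation retains, and whether its classes have inverses. Behind these questions lies a more basic one: which Legendrians have a common upper bound? For links in contact $3$-manifolds, [SVW21] constructs upper bounds by cobordisms whose genus is not controlled.

This paper solves the upper bound problem in every dimension $2n+1\geq5$. In these dimensions, lower bounds come from the $h$-principles for cobordisms with a loose negative end [EM13, Laz20b]. Upper bounds are harder, since they must carry the rigidity of all the given Legendrians at once. A connected sum does not serve, because a sum with one loose summand is loose.

The closest earlier result is due to Lazarev [Laz20c]. Given formally isotopic Legendrians in $Y$, he builds a smoothly trivial Weinstein cobordism from $Y$ to a new contact manifold, in which they are all concordant to one Legendrian. He leaves open whether the ambient cobordism can be taken to be the trivial one. We show that it can.

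**Theorem 1.1.** *Let $(Y,\xi)$ be a contact manifold of dimension $2n+1\ge5$, and let $\Lambda_1,\dots,\Lambda_k\subset Y$ be formally isotopic closed connected Legendrians. There is a Legendrian $\Lambda_+\subset Y$ with a decomposable exact Lagrangian concordance in $\mathbb R\times Y$ from each $\Lambda_i$ to $\Lambda_+$. Each concordance consists of isotopies, $k-1$ handles of index $n-1$, and $k-1$ handles of index $n$.*

As in [SVW21] and [Laz20c], we attach several systems of handles to one Legendrian. The new step is to exchange handles. We punch two kinds of holes in a front. The first is created by an $(n-1)$-handle. The second makes the Legendrian loose and can be filled by an $n$-handle. Murphy's $h$-principle lets the two kinds change places, so the handle that fills a hole in one Legendrian cancels the handle that creates a hole in another. The second kind of hole adapts Lazarev's method of producing loose Legendrians by handleslides [Laz20a].

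The hypothesis $n\ge2$ is essential to the proof. We do not settle the questions of [SVWW23] for knots in dimension three.

### 1.2. Comparisons

Theorem 1.1 identifies zigzag concordance and shows that long zigzags are unnecessary.

**Theorem 1.2.** *For closed connected Legendrians $\Lambda,\Lambda'$ in a contact manifold of dimension at least five, the following are equivalent:*

1. *They are formally isotopic.*
2. *They are Lagrangian zigzag concordant.*
3. *They admit decomposable concordances to a common Legendrian.*
4. *They admit decomposable concordances from a common Legendrian.*

Without decomposability, the implication (1) ⇒ (4) follows from [EM13]. The main new implication is (1) ⇒ (3).

### 1.3. Structural results

The same two holes give a decomposable version of the lower bounds of [EM13, Laz20b].

**Theorem 1.3.** *For $n\geq 2$, the loose Legendrian in a formal class is concordant to every member of that class, by a decomposable concordance with one handle of index $n-1$ and one of index $n$. Hence each formal class, preordered by decomposable concordance, is directed and has a least element.*

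Upper bounds of any prescribed topology are likewise unobstructed.

**Corollary 1.4.** *Let $Y$ be closed, of dimension at least five, and let $\Lambda_1,\dots,\Lambda_k$ be closed Legendrians, possibly empty. Suppose that $L_i$ is a connected formal Lagrangian cobordism from $\Lambda_i$ to a fixed non-empty connected formal Legendrian. Then there is a Legendrian $\Lambda_+$ such that each $\Lambda_i$ has an exact Lagrangian cobordism to $\Lambda_+$ diffeomorphic to $L_i$.*

In dimension three, the evidence in [SVWW23] suggests that non-trivial classes never have inverses. In higher dimensions they always do.

**Corollary 1.5.** *For every Legendrian sphere $\Lambda\subset\mathbb R^{2n+1}$ with $n\ge2$, there is a Legendrian sphere $\Lambda'$ such that $\Lambda\,\sharp\,\Lambda'$ is zigzag concordant to the standard sphere.*

### 1.4. Relation to non-classical invariants

Let $\mathcal P_\Lambda$ be the set of Poincaré–Chekanov polynomials of the graded $\mathbb F_2$-augmentations of $\Lambda$. In [SVWW23], finite sets of such polynomials are realized on one knot after correcting their constant terms. In higher dimensions no correction is needed, and the formal class can be fixed.

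**Corollary 1.6.** *Let $\mathcal C$ be a formal class of closed connected Legendrians in $\mathbb R^{2n+1}$, $n\geq2$, with vanishing Maslov class. A set of polynomials lies in $\mathcal P_\Lambda$ for a single $\Lambda\in\mathcal C$ if and only if it is finite and each of its elements is realized by some member of $\mathcal C$. Similarly, finitely many manifolds that each occur as an exact filling of some member of $\mathcal C$ all occur as exact fillings of one member.*

### 1.5. Organization

Section 2 recalls the necessary tools and compares concordance with formal isotopy. Section 3 constructs the two holes. Section 4 proves Theorems 1.1–1.3 and Corollaries 1.4 and 1.5. Section 5 treats non-classical invariants.

## 2. The zigzag relation in higher dimensions

Throughout, $(Y,\xi=\ker\alpha)$ has dimension $2n+1\ge5$, and $N$ is a closed connected $n$-manifold. We identify $\mathbb R^{2n+1}$ with $J^1\mathbb R^n$, with coordinates $(x,y,z)$. We write $\mathbb R^n$ for its zero section.

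### 2.1. Concordances and ambient surgery

An **exact Lagrangian cobordism** from $\Lambda_-$ to $\Lambda_+$ is a properly embedded Lagrangian in $(\mathbb R\times Y,d(e^t\alpha))$ with the following properties. Outside a compact set, it is the cylinder over $\Lambda_-$ at the negative end and over $\Lambda_+$ at the positive end. On it, $e^t\alpha$ has a primitive that is constant on each end.

Such a cobordism is a **concordance** if it is diffeomorphic to $\mathbb R\times N$. Cobordisms can be concatenated, and a Legendrian isotopy induces a concordance [Cha10, EHK16]. **Zigzag concordance** is the equivalence relation generated by concordance.

We use the ambient surgery of [Dim16, Section 4]; see also [BST15, Section 4]. In the local model, a front
$$z=z_0(x)\pm h(x)^{3/2} \tag{2.1}$$
lies over a region $\Omega=\{h\ge0\}$ and has a cusp edge over $\partial\Omega$. Increasing $h$ so that $\Omega$ gains a $j$-handle, with $1\le j\le n$, is a **surgery of index $j$**. The $1$-jet of $z_0$ over the core of the handle is the **surgery disk**.

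In a general contact manifold, a surgery disk of index $n$ for $\Lambda$ is an embedded Legendrian $n$-disk that meets $\Lambda$ exactly in its boundary and is not tangent to $\Lambda$ there. No framing is needed in this index. We use two properties of surgery along a disk $D$.

- **(S1)** The surgery can be performed inside any neighborhood of $D$. The result $\Lambda(D)$ is well defined up to Legendrian isotopy, and depends only on the isotopy class of the surgery disk. The isotopies involved are supported near the disks.
- **(S2)** There is an exact Lagrangian cobordism from $\Lambda$ to $\Lambda(D)$ that consists of one $j$-handle attached along $\partial D$.

A cobordism is **decomposable** if it is a concatenation of these cobordisms and of concordances induced by isotopies.

### 2.2. Formal and loose Legendrians

A **formal Legendrian embedding** is a smooth embedding $f\colon N\to Y$ together with a homotopy of monomorphisms $F^\tau\colon TN\to TY$ over $f$, where $F^0=df$ and $F^1$ has Legendrian image. A Legendrian embedding has the tautological structure $F^\tau=df$. A **formal isotopy** is a path of formal Legendrian embeddings, and we write $\simeq$ for this relation. Two Legendrian submanifolds are formally isotopic if some parametrizations of them are.

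**Theorem 2.1** (Murphy [Mur12]; see [CE12, Section 7.7]). *Let $n\geq2$. Every formal Legendrian embedding of $N$ is formally isotopic to a loose Legendrian embedding. Two formally isotopic loose Legendrian embeddings are isotopic through Legendrian embeddings.*

We need one criterion for looseness [Mur12; CM19, Section 2]. If a front in $J^1\mathbb R^n$ meets an open box in the product of a one-dimensional zigzag with an $(n-1)$-disk, then there is a loose chart over that box. There is no size condition, because the coordinates $y$ are unbounded.

A **long Legendrian** is a Legendrian embedding $K$ into $\mathbb R^{2n+1}$ that agrees with the inclusion of $\mathbb R^n$ outside a compact set. Isotopies of long Legendrians, formal or genuine, have compact support.

A **chart** for $f$ at $p\in N$ is a Darboux chart $O$ centered at $f(p)$ in which $f(N)$ is the zero section. The contactomorphisms $(x,y,z)\mapsto(\epsilon x,\epsilon y,\epsilon^2z)$ shrink any compact set into $O$. We may therefore insert a long Legendrian $K$ in $O$, and we call the result $f*K$. Any given isotopy, surgery disk, or loose chart for $K$ can be inserted along with it.

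Let $D\subset N$ be a disk. Up to homotopy, the formal structures on a Legendrian embedding $f$ that are tautological outside $D$ form a group. It is $\pi_n$ of the homotopy fiber of the map $U(n)\to V_n(\mathbb R^{2n+1})$, where $V_n$ denotes the Stiefel manifold of $n$-frames. We write $f^\sigma$ for $f$ **twisted** by an element $\sigma$ of this group. Sliding $D$ along a path in $N$ gives a formal isotopy, and twists in adjacent disks multiply.

**Lemma 2.2.** *Let $f_0$ be a formal Legendrian embedding that is genuine near $p$, and let $f_1\simeq f_0$ be a Legendrian embedding. After a Legendrian isotopy of $f_1$, there are a chart $O$ at $p$ and a formal isotopy $f_s$ from $f_0$ to $f_1$ that meets $O$ only in the zero section, where it is genuine and independent of $s$. In particular, $f_0*K\simeq f_1*K$ for every long Legendrian $K$.*

*Proof.* Let $(f_s,F_s^\tau)$ be a formal isotopy. Evaluating $F^1_s$ at $p$ gives a path of Legendrian frames in $Y$. Any such path is induced by a compactly supported contact isotopy $g_s$. After applying $g_s^{-1}$, both $f_s(p)$ and $F_s^1|_p$ are independent of $s$. The Legendrian embeddings $f_0$ and $f_1$ now have the same $1$-jet at $p$, so a small Legendrian isotopy of $f_1$ makes them agree near $p$.

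The monomorphisms $F_s^\tau|_p$ form a square that is constant on the three sides $s=0$, $s=1$, and $\tau=1$. Deform it to the constant square, relative to these sides. On the side $\tau=0$, this deformation is realized by smooth ambient isotopies applied to $f_s$.

All the $f_s$ now have the same $1$-jet at $p$. A cutoff in a small neighborhood of $p$ makes $f_s=f_0$ and $F_s^\tau=df_0$ there. By compactness, a small chart at $p$ meets no other part of any $f_s(N)$. ∎

### 2.3. Comparison to formal isotopy

**Proposition 2.3.** *The two ends of a Lagrangian concordance are formally isotopic.*

*Proof.* Truncate the concordance to an embedding $G\colon N\times[0,1]\to Y\times[0,1]$ that is a product near both ends. Its codimension is $n+1\ge3$. By Hudson's theorem [Hud70], $G$ is isotopic to a product embedding, by an isotopy that fixes the lower end and keeps the upper end in $Y\times\{1\}$. Record the motion of the upper end in a collar. This makes $G$ isotopic, relative to both ends, to the trace of a smooth isotopy $f_s$.

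Transporting $dG$ along this isotopy gives a homotopy $A^\tau$ of monomorphisms over the trace. It is constant near the ends, $A^1$ is Lagrangian, and we may take $A^0=df_s\oplus\mathrm{id}$.

The vector $A^\tau(\partial_s)$ is a nowhere vanishing section of a bundle of rank $2n+2$ over $N\times[0,1]^2$. It equals the Liouville direction $\partial_t$ over three sides of the square. The sphere $S^{2n+1}$ is $2n$-connected, and $n+2\le2n$. We can therefore deform the section to $\partial_t$, first over the side $\tau=1$ and then over the whole square.

The symplectic group and the general linear group act transitively on non-zero vectors. Hence these deformations lift to deformations of $A^\tau$ that keep $A^1$ Lagrangian. Dividing out $\partial_s$ and $\partial_t$ now gives monomorphisms $F_s^\tau\colon TN\to TY$ with $F_s^0=df_s$. A Lagrangian subspace containing $\partial_t$ projects to a Legendrian subspace of $TY$, so $F^1_s$ is Legendrian. ∎

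**Remark 2.4.** By Proposition 2.3 and Theorem 2.1, concordant loose Legendrians are isotopic. This appears to conflict with [Gol24], which asserts that for even $n\geq4$ there are concordances between distinct loose classes with the same rotation class. For spheres, a Lagrangian immersion joining those two classes has an odd number of double points. This parity cannot be changed, since $S^{n+1}$ has no totally real embedding in $\mathbb C^{n+1}$ unless $n+1$ is $1$ or $3$. The proof of Theorem 1.1 does not use Proposition 2.3.

## 3. Two holes in a front

Let $M=\mathbb R^n\,\sharp\,(S^1\times S^{n-1})$. Let $R\subset M$ be the sphere $\{\mathrm{pt}\}\times S^{n-1}$.

**Proposition 3.1.** *There are long Legendrians $T,P\colon M\to\mathbb R^{2n+1}$ with the following properties.*

- *(a) $T$ is obtained from a long Legendrian isotopic to $\mathbb R^n$ by a surgery of index $n-1$. The belt circle of this surgery meets $R$ transversely in one point.*
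- *(b) $P(R)$ bounds a surgery disk $\Delta$ of index $n$, and surgery along $\Delta$ gives a long Legendrian isotopic to $\mathbb R^n$.*
- *(c) $P$ has a loose chart.*
- *(d) $P\simeq T^\sigma$ for some twist $\sigma$, supported in a disk on which $T$ is the zero section.*

### 3.1. A front for the trivial disk

Begin with the $x$-axis in $J^1\mathbb R$, with Maslov potential $0$. A Reidemeister I move creates a triangle above the axis. Its top edge has potential $1$, and its two lower edges have potential $0$.

Farther to the right, a second Reidemeister I move creates a triangle below the axis, whose bottom edge has potential $-1$. Let $c$ be the left cusp of this second triangle. By Reidemeister II moves, push $c$ up and to the left until it lies inside the first triangle.

Call this isotopy $\ell_s$, for $s\in[0,1]$. The front of $\ell_1$ has two features:

1. At the left cusp of the first triangle, strands of potentials $1$ and $0$ meet.
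2. Just to the right of $c$ there are three consecutive strands, of potentials $1,0,-1$ from top to bottom. The top one passes over $c$, and the other two end at $c$.

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{n-1}$. Choose a compactly supported function $\beta\colon\mathbb R^{n-1}\to[0,1]$ that equals $1$ on the unit disk. Let $E$ be the Legendrian whose front, over each $x'$, is the front of $\ell_{\beta(x')}$.

The Legendrian $E$ is embedded because every $\ell_s$ is. Replacing $\beta$ by $u\beta$, for $u\in[0,1]$, gives an isotopy from $\mathbb R^n$ to $E$. Over $|x'|<1$, the front of $E$ is the product of the front of $\ell_1$ with a disk.

### 3.2. Making holes

Let $\delta$ be a closed disk in $x$-space. Suppose that two sheets $z_+>z_-$ of the front of $E$ lie over a neighborhood of $\delta$, with potentials $1$ and $0$ and with no sheet between them.

To **make a hole** over $\delta$, replace these sheets by the front (2.1), with $z_0=(z_++z_-)/2$. Choose $h$ to be negative exactly on the interior of $\delta$, to vanish transversely on $\partial\delta$, and to satisfy $h^{3/2}\le(z_+-z_-)/2$ where $h\geq0$, with equality outside a small neighborhood of $\delta$.

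The new sheets lie between the old ones, so the result is embedded. It still has a Maslov potential, so its Maslov class vanishes. The $1$-jet of $z_0$ over $\delta$ is a surgery disk of index $n$. Surgery along it restores two disjoint sheets, and so returns $E$ up to isotopy.

Define $T$ by making a small hole next to the cusp edge in feature (1). Define $P$ by making a hole between the top two sheets in feature (2), just to the right of $c$. For $P$, choose $\delta$ so that part of its left side lies in a hyperplane $\{x_1=\text{const}\}$, and choose $h$ to depend only on $x_1$ near that part.

We parametrize both Legendrians by $M$ as follows. In each case, an orientation-preserving parametrization of $\delta$ lifts to two disks in the domain $\mathbb R^n$ of $E$. The lift to the sheet of potential $0$ preserves orientation, and the lift to the sheet of potential $1$ reverses it. Since $n\geq2$, a compactly supported isotopy of $\mathbb R^n$ carries the pair of parametrized disks for $P$ to the pair for $T$. Deleting the disks and gluing their boundaries identifies both domains with $M$. In both cases, $R$ is the rim of the hole.

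### 3.3. Proof of Proposition 3.1

*Part (a).* Near the cusp edge in feature (1), the front of $E$ has the form (2.1) over a half-space. A half-space with a small ball removed is isotopic to a half-space with an $(n-1)$-handle attached, where the core of the handle is a hemisphere that encloses the hole. So, after an isotopy, $T$ is the result of a surgery of index $n-1$ on $E$.

The cocore of the handle is an interval running from the rim of the hole to the outer cusp edge. The belt circle consists of the two lifts of this interval, so it crosses the rim transversely once.

*Part (b).* This holds for every hole, as noted in Section 3.2.

*Part (c).* Take a slice $\{x'=\text{const}\}$ through the flat part of the rim. The top strand arrives from the left and passes over $c$. It turns back at the rim, follows the middle strand to $c$, and leaves to the right along the bottom strand. This is a zigzag, and no other strand enters it. Nearby slices are identical, so the criterion of Section 2.2 applies.

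*Part (d).* We first compare the differentials. Trivialize $\xi\cong\mathbb C^n$ by the Lagrangian projection. The complexified differentials of $P$ and $T$ are isomorphisms $TM\otimes\mathbb C\to\mathbb C^n$. Their ratio is a map
$$g\colon M\to GL_n(\mathbb C)$$
that is the identity outside a compact set. It extends to the one-point compactification $M^+=S^1\times S^{n-1}$.

Both Maslov classes vanish, so $g$ is trivial on $\pi_1$. The restriction of $g$ to $R$ is also null-homotopic. Indeed, near $R$ both embeddings have the form (2.1) around an oriented disk $\delta$, and the space of choices of $(\delta,z_0,h)$ is connected.

Choose a disk $D\subset M$ on which $T$ is the zero section. The complement $M^+\setminus \operatorname{int}D$ is homotopy equivalent to $S^1\vee S^{n-1}$, where the second sphere is represented by $R$. Since $GL_n(\mathbb C)$ is a connected group, $g$ is null-homotopic on this complement, relative to the point at infinity.

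Next, $P$ and $T$ are smoothly isotopic with compact support. This is a case of Haefliger's theorem [Hae61], and it can be seen directly. Each is obtained from $E$ by adding a tube along an arc with a normal $n$-frame. The ends of the two tubes are matched by the isotopy of Section 3.2. The arcs are then isotopic in the complement of $E$ by general position. The frames are homotopic because $V_n(\mathbb R^{2n})$ is simply connected.

Carry the formal structure of $P$ along this smooth isotopy, keeping $F^1$ constant in the trivialization of $\xi$. We obtain a formal structure $F^\tau$ on the embedding $T$, with $F^1_{\mathbb C}=g\cdot dT_{\mathbb C}$. The null-homotopy of $g$ lets us arrange that $F^1=dT$ outside $D$.

Outside $D$, the family $F^\tau$ is now a loop of monomorphisms based at $dT$, over a space with the homotopy type of an $(n-1)$-complex. The fiber $V_n(\mathbb R^{2n+1})$ is $n$-connected, so this loop can be contracted, relative to infinity. Extend these homotopies over $D$. The resulting structure is tautological outside $D$, so it is a twist of $T$. ∎

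## 4. Global structure of the concordance relation

### 4.1. Upper bounds

Shrink $P$ and $T$ so that everything in Proposition 3.1, including the isotopies, lies over a unit cube in $x$-space. Fix $k$ disjoint translates of this cube, which we call **slots**.

For $1\le i\le k$, let $K_i$ be the long Legendrian with $P$ in slot $i$ and $T$ in every other slot. All the $K_i$ have the same domain. It contains disjoint spheres $R_1,\dots,R_k$, where $R_j$ is the copy of $R$ in slot $j$.

**Lemma 4.1.** *The long Legendrians $K_1,\dots,K_k$ are formally isotopic as parametrized embeddings.*

*Proof.* Let $K$ have $T$ in every slot. By Proposition 3.1(d), $K_i\simeq K^\sigma$, where the twist lies in a small disk of the zero section in slot $i$. Since $n\ge2$, this disk can be translated around the copies of $T$ to a position that does not depend on $i$. ∎

*Proof of Theorem 1.1.* Choose formally isotopic parametrizations $f_i\colon N\to Y$ of the $\Lambda_i$. By Lemma 2.2, after Legendrian isotopies they agree in a common chart, and the formal isotopies between them are stationary there. Insert $K_i$ into $f_i$ in this chart. Lemmas 2.2 and 4.1 give
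$$f_i*K_i\;\simeq\; f_1*K_i\;\simeq\; f_1*K_1 .$$

Each $f_i*K_i$ is loose by Proposition 3.1(c). By Theorem 2.1 and contact isotopy extension, there are contactomorphisms $g_i$, isotopic to the identity, such that
$$g_i\circ(f_i*K_i)=f_1*K_1=:f .$$
Let $\Lambda_0$ be the image of $f$.

The copy of $P$ in $f_i*K_i$ carries the surgery disk of Proposition 3.1(b). Let $\Delta_i$ be the image of that disk under $g_i$. It is a surgery disk of index $n$ for $\Lambda_0$, and
$$\partial\Delta_i=f(R_i).$$

These boundaries are pairwise disjoint. Each disk meets $\Lambda_0$ only in its boundary, so any intersections between the disks lie in their interiors. Since $n+n<2n+1$, small Legendrian perturbations of the interiors make $\Delta_1,\dots,\Delta_k$ pairwise disjoint.

By (S1), we may perform all $k$ surgeries in disjoint neighborhoods, in any order. Set
$$\Lambda_+=\Lambda_0(\Delta_1,\dots,\Delta_k).$$

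Fix $i$. We build a cobordism from $\Lambda_i$ to $\Lambda_+$ in three stages.

*Creating holes.* By Proposition 3.1(a), isotopies and $k-1$ surgeries of index $n-1$ insert a copy of $T$ into $\Lambda_i$ in each slot $j\ne i$. Call the result $\Lambda_i^\circ$. The belt circle $b_j$ of the handle in slot $j$ meets $R_j$ transversely once and misses the other rims.

*Changing position.* By Proposition 3.1(b), surgery on $f_i*K_i$ along the disk in slot $i$ gives $\Lambda_i^\circ$, up to an isotopy supported in that slot. Applying $g_i$ and using (S1), we find that $\Lambda_i^\circ$ is Legendrian isotopic to $\Lambda_0(\Delta_i)$. For each $j\neq i$, the isotopy carries the rim $R_j$ to $f(R_j)=\partial\Delta_j$.

*Filling holes.* For $j\ne i$, the disks $\Delta_j$ are still surgery disks for $\Lambda_0(\Delta_i)$. Surgery along them gives $\Lambda_+$.

By (S2), the three stages concatenate to a decomposable exact cobordism from $\Lambda_i$ to $\Lambda_+$. It has one $(n-1)$-handle and one $n$-handle for each $j\neq i$. The attaching sphere $R_j$ of the $n$-handle meets $b_j$ transversely once and misses the other belt circles. The handles therefore cancel smoothly in pairs, and the cobordism is a concordance. ∎

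### 4.2. Lower bounds

*Proof of Theorem 1.3.* Let $f$ parametrize $\Lambda$, and fix a chart at $p$. Place the twist $\sigma$ of Proposition 3.1(d) in a disk of this chart away from $p$. By Theorem 2.1, there is a loose Legendrian embedding $f^\flat\simeq f^\sigma$. We may assume that it has a loose chart that misses $f^\flat(p)$. Lemma 2.2 and Proposition 3.1(d) give
$$f^\flat*T\;\simeq\;f^\sigma*T\;\simeq\;f*P .$$
The first and last embeddings are loose, so they are Legendrian isotopic.

An $(n-1)$-handle leads from $f^\flat$ to $f^\flat*T$. An $n$-handle attached along $R$ leads from $f*P$ to $\Lambda$. These two handles cancel by Proposition 3.1(a), so we have the required concordance.

By Proposition 2.3, the image of $f^\flat$ is formally isotopic to $\Lambda$. It is therefore the loose member of the class of $\Lambda$, which is unique up to isotopy. The same proposition shows that the upper bounds of Theorem 1.1 remain in the formal class. Hence the class is directed. ∎

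*Proof of Theorem 1.2.* Theorem 1.1 gives (1) ⇒ (3), and Theorem 1.3 gives (1) ⇒ (4). Each of (3) and (4) implies (2) by definition. Proposition 2.3 gives (2) ⇒ (1). ∎

### 4.3. Cobordisms and inverses

A **formal Lagrangian cobordism** is an embedded cobordism in $[0,1]\times Y$, together with a homotopy of monomorphisms from its differential to a Lagrangian one. The homotopy is required to be constant along the negative boundary and to restrict to a formal Legendrian structure on the positive boundary.

*Proof of Corollary 1.4.* We apply the existence theorem of Eliashberg, Ganatra, and Lazarev [EGL20, Theorem 4.2] to the trivial Weinstein cobordism. For $n\geq2$, it says that a connected formal Lagrangian cobordism with non-empty positive boundary is homotopic, relative to its negative boundary, to a genuine exact one. The positive boundary changes by a formal isotopy.

Applied to the $L_i$, this gives exact cobordisms from the $\Lambda_i$ to Legendrians $\Lambda_i'$ that are all formally isotopic. Concatenate them with the concordances that Theorem 1.1 provides for $\Lambda_1',\dots,\Lambda_k'$. ∎

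*Proof of Corollary 1.5.* Let $U$ be the standard sphere. By [Hae61], $\Lambda$ is smoothly isotopic to $U$. Any two formal structures on $U$ can be made to agree outside a disk, so $\Lambda\simeq U^\sigma$ for some twist $\sigma$.

In $U\,\sharp\,U$, place $\sigma$ on the first summand. Choose a twist $\sigma'$ on the second summand that cancels $\sigma$ when the two disks are slid together. Let $\Lambda'$ be a loose sphere formally isotopic to $U^{\sigma'}$.

By Lemma 2.2, the formal isotopies can be taken stationary near the points where the sum is formed. By general position, they avoid the connecting arc. Hence
$$\Lambda\,\sharp\,\Lambda'\;\simeq\; U^\sigma\,\sharp\,U^{\sigma'}\;\simeq\; U,$$
and Theorem 1.2 applies. ∎

## 5. Relationship to non-classical invariants

Theorem 1.1 shows that properties inherited by the positive end of a concordance can always be combined within a formal class. For linearized contact homology, we use the following result of Chantraine, Dimitroglou Rizell, Ghiggini, and Golovko [CDGG20, Theorem 1.1].

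Let $L$ be an exact cobordism from $\Lambda_-$ to $\Lambda_+$ in the symplectization of $\mathbb R^{2n+1}$, with vanishing Maslov class. An augmentation $\varepsilon$ of $\Lambda_-$ pulls back to an augmentation of $\Lambda_+$. The two linearized contact cohomologies fit into a long exact sequence whose third term is $H_*(L,\Lambda_-)$.

If $L$ is a concordance, the third term vanishes, and so
$$\mathcal P_{\Lambda_-}\subset\mathcal P_{\Lambda_+}. \tag{5.1}$$

*Proof of Corollary 1.6.* A generic closed Legendrian in $\mathbb R^{2n+1}$ has finitely many Reeb chords. It therefore has finitely many $\mathbb F_2$-augmentations, and $\mathcal P_\Lambda$ is finite. This proves necessity.

Conversely, suppose that $p_i\in\mathcal P_{\Lambda_i}$ for $\Lambda_1,\dots,\Lambda_k\in\mathcal C$. Let $\Lambda_+$ be the upper bound of Theorem 1.1, which lies in $\mathcal C$ by Proposition 2.3. Each concordance retracts onto its negative end, so its Maslov class vanishes. By (5.1), every $p_i$ lies in $\mathcal P_{\Lambda_+}$.

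For the statement about fillings, concatenate a filling of each $\Lambda_i$ with the concordance from $\Lambda_i$ to $\Lambda_+$. This does not change its diffeomorphism type. ∎

The proof of Theorem 1.1 does not control the augmentations of $\Lambda_+$ that come from none of the $\Lambda_i$.

**Open Question 5.1.** Can the upper bound be chosen so that $\mathcal P_{\Lambda_+}=\mathcal P_{\Lambda_1}\cup\dots\cup\mathcal P_{\Lambda_k}$?
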